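\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Pair correlation of $\alpha n^{\theta}$: a short proof]
{Pair Correlation of $\alpha n^{\theta}$ for Almost All $\theta$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shubin proved that, given $\alpha>0$, the pair correlation of $\alpha n^{\theta}$ modulo one is Poissonian for almost every $\theta\in(0,\frac35)\cup(3,\infty)$. We give a short proof of this theorem in its full range.

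The original argument rests on four counting estimates in six variables. We replace them by the observation that, in each oscillatory integral that arises, the derivatives of the two phases have a piecewise monotone ratio. No moments of the zeta function, exponent pairs or additive energy bounds are needed.
\end{abstract}

\maketitle

\section{Introduction}

Uniform distribution modulo $1$ describes how the first $N$ terms of a real sequence $(x_n)$ fall into intervals of fixed length. Pair correlation looks instead at the scale $1/N$ of the mean spacing. One says that $(x_n)$ has \emph{Poissonian pair correlation} (PPC) when
\[
    \lim_{N\to\infty}\frac1N\,\#\Big\{1\le m\ne n\le N:\ \|x_m-x_n\|\le\frac sN\Big\}=2s
    \qquad\text{for all } s>0.
\]
For the sequences $(\alpha n^\theta)_n$ this property has been studied since the work of Rudnick and Sarnak~\cite{RS}.

Results valid for every $\alpha>0$ are available for small exponents. Lutsko, Sourmelidis and Technau~\cite{LST} obtained PPC for $0<\theta<\frac{14}{41}$, and Radziwi\l\l\ and Shubin~\cite{RadS} reached $\frac{43}{117}$. Wang~\cite{Wang} has recently reached $\frac{77}{208}$ by counting lattice points near the level curves of $n^\theta-m^\theta$.

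More is known if a parameter is chosen at random. For fixed $\theta\neq1$, PPC holds for almost all $\alpha$. This is due to Rudnick and Sarnak~\cite{RS} for integers $\theta\ge2$, to Aistleitner, El-Baz and Munsch~\cite{AEBM} for $\theta>1$, and to Rudnick and Technau~\cite{RT} for $0<\theta<1$. If $\alpha$ is fixed and $\theta$ is random, the phases depend non-linearly on the parameter. Technau and Yesha~\cite{TY} treated almost all $\theta>7$, and Shubin~\cite{Shubin} extended their result as follows.

\begin{theorem}[Shubin]\label{main}
For each $\alpha>0$, the set of $\theta\in(0,\frac35)\cup(3,\infty)$ for which $(\alpha n^\theta)_{n\ge1}$ fails to have Poissonian pair correlation has Lebesgue measure zero.
\end{theorem}

The proof in~\cite{Shubin} cuts the range of $\theta$ into about $N^{(1+\theta)/2}$ pieces and solves a counting problem in six variables on each of them. For $\theta>3$ this calls for the eighth moment of the zeta function, the exponent pairs of Huxley and Bourgain, and an additive energy estimate. For $\theta<\frac35$ it calls for three Poisson summations, and a fourth inside the counting problem.

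Our purpose is to give a simpler proof. We integrate over a fixed interval of exponents and follow the ratio of the derivatives of two phases as $\theta$ moves. The counting problems then do not arise, and no dyadic decomposition is needed. We quote three classical facts: Vaaler's approximation to the sawtooth function, van der Corput's lemma for oscillatory integrals, and the $B$-process, which is applied once.

Several ingredients come from earlier work. For $\theta>3$ we use the repulsion principle of Technau and Yesha~\cite{TY}, which we reprove, on a sparse set of exceptional frequencies. The expectation that most frequencies behave better, and that this leads to the threshold $3$, is stated in~\cite{Shubin}. For $\theta<\frac35$, the passage to lattice points near level curves and the evaluation of the main term are as in Wang~\cite{Wang}, where $\theta$ is fixed. The dual phase that we meet is, after a change of notation, that of~\cite{LST,RadS,Shubin}. A convexity argument like Lemma~\ref{convex} was used by Aistleitner and Baker~\cite{AB} for powers of a real number.

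\subsection*{Plan of the paper}

Section~\ref{sec_outline} reduces the theorem to an $L^1$ estimate and describes the method. Section~\ref{sec_aux} contains the lemmas. The two ranges of $\theta$ are treated in Sections~\ref{sec_large} and~\ref{sec_small}. Each needs one mean value estimate, and these are proved in Sections~\ref{sec_mean_large} and~\ref{sec_mean_small}.

\subsection*{Notation}

As usual, $e(x):=e^{2\pi ix}$ and $\|x\|:=\min_{j\in\Z}|x-j|$, while $\meas$ is Lebesgue measure. We fix $\alpha>0$, $s>0$ and $\theta_0\in(0,\frac35)\cup(3,\infty)$. The number $\eta>0$ is sufficiently small in terms of $\theta_0$, and $N$ is sufficiently large in terms of $\alpha,s,\theta_0,\eta$. Put
\[
    I:=[\theta_0-\eta,\theta_0+\eta],\qquad \delta:=N^{-\eta},\qquad
    X:=N^{\theta_0},\qquad \sigma:=\frac sN,
\]
so that $\delta X\le N^\theta\le X/\delta$ for $\theta\in I$.

Constants implied by $\ll$ and $O(\cdot)$ may depend on $\alpha,s,\theta_0,\eta$. The letter $C$ stands for a positive constant that depends \emph{only on $\theta_0$} and may change between occurrences. We write $f\lesssim g$, or $g\gtrsim f$, if $|f|\le\delta^{-C}g$. This notation absorbs constants and powers of $\log N$. If $\kappa>0$ depends only on $\theta_0$, then $f\lesssim N^{1-\kappa}$ implies $f\ll\delta N$ once $\eta$ is small enough.

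Finally, $\cT_H$ is the set of trigonometric polynomials $\sum_{1\le k\le H}c_ke(ky)$ with all $|c_k|\le1$. It is invariant under translations of $y$.

\section{Proof outline}\label{sec_outline}

\subsection*{Reduction to an $L^1$ estimate}

For a pair $p=(m,n)$ with $1\le m<n\le N$ let
\[
    g_p(\theta):=\alpha(n^\theta-m^\theta),
\]
and let $Z_N(s,\theta)$ be the number of such pairs with $\|g_p(\theta)\|\le s/N$. We shall prove that, for some $\eta=\eta(\theta_0)>0$ and every $s>0$,
\begin{equation}\label{goal}
    \int_I\big|Z_N(s,\theta)-sN\big|\,d\theta\ll\delta N.
\end{equation}

Theorem~\ref{main} follows by the usual subsequence argument (cf.~\cite{RS,TY}). Take $N_j=j^A$ with an integer $A>1/\eta$. By~\eqref{goal}, the series $\sum_j|Z_{N_j}(s,\theta)/N_j-s|$ is integrable over $I$. Hence, for almost all $\theta\in I$, we have $Z_{N_j}(s,\theta)/N_j\to s$ for all rational $s>0$. Given any $s>0$, choose positive rationals $s_-<s<s_+$. Since $N_{j+1}/N_j\to1$, for large $j$ we have
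\[
    Z_{N_j}(s_-,\theta)\le Z_N(s,\theta)\le Z_{N_{j+1}}(s_+,\theta)
    \qquad(N_j\le N\le N_{j+1}).
\]
Letting $s_\pm\to s$ gives $Z_N(s,\theta)/N\to s$, which is PPC. Countably many intervals $I$ cover $(0,\frac35)\cup(3,\infty)$, so it remains to prove~\eqref{goal}.

The rest of this section is an informal guide and is not used in the proofs.

\subsection*{Large $\theta$ regime}

After Fourier expansion we need the mean square of $\sum_p\sum_{k\le N}e(kg_p)$ to be smaller than $N^4$. There are $N^5$ triples $(p,q,k)$, so for a typical triple we want
\[
    \sum_{j\le N}\Big|\int_Ie(kg_p-jg_q)\,d\theta\Big|
\]
to be smaller than $1/N$. The $j$th phase is stationary where $h=kg_p'/g_q'$ equals $j$. The function $h$ consists of $O(1)$ monotone convex or concave pieces, so it can linger near only $O(1)$ integers. Repulsion bounds these exceptional terms by $(NX)^{-1/4}$, and one integration by parts bounds all the others together by $(N/X)^{1/2}$. Both bounds are below $1/N$ exactly when $\theta_0>3$.

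\subsection*{Small $\theta$ regime}

Here we fix the integer $\ell$ nearest to $g_p$. We must count lattice points in a strip of width $1/X$ around the curve $\alpha(n^\theta-m^\theta)=\ell$, and we expect about $N/X$ of them. One $B$-process turns the error into a sum of the shape
\[
    N^{1/2}X^{-3/2}\sum_{a<b\le X}e(aF_{a/b}),
\]
where $F_r$ is an explicit function of $\tau=1/\theta-1$, of size $N$. It turns out that $F_r''/F_r'$ increases with $r$. Hence $F_{r_1}'/F_{r_2}'$ is monotone in $\tau$, and a typical off-diagonal integral is at most about $(NX)^{-1/2}$. The average error is then at most about $(N/X)^{1/2}+(NX)^{1/4}$, which is below $N/X$ exactly when $\theta_0<\frac35$.

\section{Auxiliary lemmas}\label{sec_aux}

We begin with the three quoted results.

\begin{lemma}\label{vaaler}
For every integer $H\ge1$ there are $P,Q\in\cT_H$ such that, for all real $y_1\le y_2$,
\[
    \Big|\#\big(\Z\cap[y_1,y_2]\big)-(y_2-y_1)-2\re\int_{y_1}^{y_2}P(y)\,dy\Big|
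    \le\frac{1+\re Q(y_1)+\re Q(y_2)}{H+1}.
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=y-\lfloor y\rfloor-\frac12$ and $Q(y)=\sum_{k=1}^H(1-\frac{k}{H+1})e(ky)$. Vaaler's theorem (\cite{Vaaler}; see~\cite[Theorem~A.6]{GK}) provides $c_k\in[0,1]$ such that
\[
    \Big|\psi(y)+\sum_{k=1}^H c_k\frac{\sin2\pi ky}{\pi k}\Big|\le\frac{1+2\re Q(y)}{2H+2}
    \qquad\text{for all real } y.
\]
Take $P(y)=\sum_{k=1}^Hc_ke(ky)$. The interval $(y_1,y_2]$ contains $y_2-y_1+\psi(y_1)-\psi(y_2)$ integers, which gives the inequality for half-open intervals. Closed intervals follow by a limit in the left endpoint.
\end{proof}

\begin{lemma}\label{corput}
Let $f$ be real and smooth on an interval $J$, with $|f^{(\nu)}|\ge\lambda>0$ there. Suppose that either $\nu\ge2$, or $\nu=1$ and $f'$ is monotone. Then $\int_Je(f(x))\,dx\ll_\nu\lambda^{-1/\nu}$.
\end{lemma}

This is van der Corput's lemma~\cite[Chapter~VIII, Proposition~2]{Stein}.

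\begin{lemma}\label{Bprocess}
Let $\Lambda>0$ and $c\ge1$, and let $f\in C^4[x_1,x_2]$ be real, with
\[
    \Lambda\le f''\le c\Lambda,\qquad |f^{(3)}|\le\frac{c\Lambda}{x_2-x_1},\qquad
    |f^{(4)}|\le\frac{c\Lambda}{(x_2-x_1)^2}.
\]
Define $\xi_a$ by $f'(\xi_a)=a$. Then, with an absolute implied constant,
\[
    \sum_{x_1<n<x_2}e(f(n))=\sum_{f'(x_1)<a<f'(x_2)}\frac{e\big(f(\xi_a)-a\xi_a+\frac18\big)}{\sqrt{f''(\xi_a)}}
    +O\Big(\Lambda^{-\frac12}+c^2\log\big(f'(x_2)-f'(x_1)+2\big)\Big).
\]
\end{lemma}

This is the $B$-process in the form of~\cite[Theorem~8.16]{IK}. The remaining lemmas are elementary.

\begin{lemma}\label{zeros}
A function $\sum_{i=1}^Mc_iz_i^\theta$ of $\theta$, with real $c_i$ and positive $z_i$, either vanishes identically or has fewer than $M$ real zeros.
\end{lemma}

\begin{proof}
Divide by $z_M^\theta$, differentiate, and apply Rolle's theorem and induction on $M$.
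\end{proof}

\begin{lemma}\label{ratio}
Let $\phi_1,\phi_2$ be real $C^2$ functions on a compact interval $J$. Suppose that $\phi_2'\ge T>0$, and that $\phi_2'$ and $h:=\phi_1'/\phi_2'$ are monotone. Then, for all real $j$ and all $\mu>0$,
\[
    \int_Je\big(\phi_1(x)-j\phi_2(x)\big)\,dx\ll\meas\{x\in J:|h(x)-j|\le\mu\}+\frac1{\mu T}.
\]
\end{lemma}

\begin{proof}
Estimate trivially where $|h-j|\le\mu$. What is left consists of at most two intervals. On each of them $1/(\phi_1'-j\phi_2')$ is the product of the monotone functions $1/\phi_2'$ and $1/(h-j)$, so its size and its total variation are $O(1/(\mu T))$. Now integrate by parts.
\end{proof}

\begin{lemma}\label{convex}
Let $h$ be a $C^1$ function on a compact interval $J$, with $h$ and $h'$ monotone, and let $0<\mu\le\frac14$. For $j\in\Z$ put $A_j:=\{x\in J:|h(x)-j|\le\mu\}$. Then there is an integer $j_0$ such that
\[
    \sum_{j\ne j_0}\meas A_j\le4\mu\meas J.
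\]
\end{lemma}

\begin{proof}
Changing the signs of $h$ and $x$ if necessary, we may assume that $h'$ is non-negative and non-decreasing. We may also assume that some $A_j$ is non-empty, and we let $j_0$ be the least such $j$. Suppose that $j>j_0$ and $A_j\ne\emptyset$, and let $v$ be the value of $h'$ at the left endpoint of $A_j$. Before reaching $A_j$, the function $h$ crosses the whole gap $G_j=(j-1+\mu,j-\mu)$ with speed at most $v$. Hence $v>0$ and $\meas h^{-1}(G_j)\ge1/(2v)$. On $A_j$ its speed is at least $v$, so
\[
    \meas A_j\le2\mu/v\le4\mu\meas h^{-1}(G_j).
\]
The sets $h^{-1}(G_j)$ are disjoint, and the lemma follows.
\end{proof}

\begin{corollary}\label{discard}
For fixed $c>0$, the pairs with $\min(m,n-m)\le c\delta N$ contribute $O_c(\delta N)$ to $\int_IZ_N(s,\theta)\,d\theta$.
\end{corollary}

\begin{proof}
There are $O_c(\delta N^2)$ such pairs, so it suffices to show that $\meas\{\theta\in I:\|g_p(\theta)\|\le\sigma\}\ll\sigma$ for every $p$. The function $g_p$ is increasing and convex. By Lemma~\ref{convex} with $h=g_p$ and $\mu=\sigma$, we need only bound a single $A_j$. For $j\le0$ this set is empty, because $g_p\ge\alpha\theta\min(1,N^{\theta-1})>\sigma$. For $j\ge1$ it is an interval on which $g_p'\ge g_p\log n\ge\frac34\log2>\frac12$, so its length is at most $4\sigma$.
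\end{proof}

\section{Proof for $\theta>3$}\label{sec_large}

Let $\theta_0>3$. We deduce~\eqref{goal} from Proposition~\ref{mean_large} below. Put $H:=\lceil N/\delta\rceil$ and
\[
    \cS:=\big\{(m,n):1\le m<n\le N,\ \min(m,n-m)\ge\delta N\big\}.
\]
Let $Z^*(\theta)$ be the number of $p\in\cS$ with $\|g_p(\theta)\|\le\sigma$. By Corollary~\ref{discard}, we may replace $Z_N$ by $Z^*$ in~\eqref{goal}. Applying Lemma~\ref{vaaler} to the intervals $[g_p-\sigma,g_p+\sigma]$ and summing over $p$, we get
\[
    Z^*(\theta)-2\sigma\,\#\cS\ll\frac{N^2}H+\int_{-\sigma}^{\sigma}\Big|\sum_{p\in\cS}P(g_p+t)\Big|\,dt
    +\frac1H\sum_{t=\pm\sigma}\Big|\sum_{p\in\cS}Q(g_p+t)\Big|.
\]
Here $2\sigma\,\#\cS=sN+O(\delta N)$ and $N^2/H\le\delta N$. By Proposition~\ref{mean_large} and the Cauchy--Schwarz inequality, the integral over $I$ of the last two terms is
\[
    \lesssim N^{\frac12}+N^{1-\frac{\theta_0-3}8}.
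\]
Both exponents are less than $1$, so~\eqref{goal} holds when $\eta$ is small enough. \qed

\section{Proof for $0<\theta<\frac35$}\label{sec_small}

Let $0<\theta_0<\frac35$. We deduce~\eqref{goal} from Proposition~\ref{mean_small} below.

\subsection*{Setup}

For $0\le v\le\alpha n^\theta$ put
\[
    Y(n,v):=\Big(n^\theta-\frac v\alpha\Big)^{\frac1\theta},\qquad
    W(n,v):=-\frac{\partial Y}{\partial v}=\frac1{\alpha\theta}\Big(n^\theta-\frac v\alpha\Big)^{\frac1\theta-1}.
\]
Thus $m=Y(n,v)$ solves $\alpha(n^\theta-m^\theta)=v$. The function $W$ increases with $n$, decreases with $v$, and is $O(n^{1-\theta})$. Call a pair of integers $(\ell,n)$ \emph{admissible} for $\theta$ if
\[
    \delta N\le n\le N,\qquad \delta\le\frac{\ell}{\alpha n^\theta}\le1-\delta.
\]
Replacing $\ell$ by $\ell+t$ with $|t|\le\sigma$ changes the last ratio by at most $\delta/2$. Define
\[
    Z^*(\theta):=\sum_{(\ell,n)\text{ admissible}}\#\Big(\Z\cap\big[Y(n,\ell+\sigma),Y(n,\ell-\sigma)\big]\Big).
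\]
This is the number of pairs $p=(m,n)$ such that $|g_p(\theta)-\ell|\le\sigma$ with $(\ell,n)$ admissible. A pair counted by $Z_N$ but not by $Z^*$ has $n<\delta N$ or $(m/n)^\theta\notin[2\delta,1-2\delta]$. In either case $\min(m,n-m)\le2\delta N/\theta$. By Corollary~\ref{discard}, we may therefore replace $Z_N$ by $Z^*$ in~\eqref{goal}.

Apply Lemma~\ref{vaaler} with $H:=\lceil X/\delta^2\rceil$, and substitute $y=Y(n,\ell+t)$. There are $O(NX/\delta)$ admissible pairs, so the constant term on the right of that lemma contributes $O(\delta N)$. We obtain
\[
    Z^*(\theta)=\int_{-\sigma}^\sigma\sum_{\ell,n}W(n,\ell+t)\,dt+O\Big(\delta N+\sum_\ell R_\ell(\theta)\Big),
\]
where all sums are restricted to admissible pairs, and
\[
    R_\ell(\theta):=\int_{-\sigma}^\sigma\Big|\sum_nW(n,\ell+t)P\big(Y(n,\ell+t)\big)\Big|\,dt
    +\frac1H\sum_{t=\pm\sigma}\Big|\sum_nQ\big(Y(n,\ell+t)\big)\Big|.
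\]

\subsection*{The main term}

The integral of $W(n,\cdot)$ over $[0,\alpha n^\theta]$ equals $n$. By monotonicity, for $\delta N\le n\le N$,
\[
    \sum_\ell W(n,\ell+t)=n+O\big((\delta n^\theta+1)n^{1-\theta}\big)=n+O(\delta N).
\]
Summing over $n$ and integrating over $t$ gives $sN+O(\delta N)$.

\subsection*{The error term}

Only levels with $\alpha\delta^3X\le\ell\le\alpha X/\delta$ occur, and there are $\lesssim X$ of them. Fix such an $\ell$ and $|t|\le\sigma$, and put $\rho=(\ell+t)/\alpha\ge\delta^4X$. The admissible $n$ are the integers in a subinterval of the interval $\cJ(\theta)$ of Proposition~\ref{mean_small}. In the notation of that proposition, the second sum over $n$ in $R_\ell$ is therefore at most $U_{Q,\rho}(\theta)$ in modulus. By partial summation, the first is $\lesssim(N/X)U_{P,\rho}(\theta)$. Since $\sigma N/X\ll1/X$ and $1/H\le1/X$, the proposition gives
\[
    \int_I\sum_\ell R_\ell(\theta)\,d\theta\lesssim(NX)^{\frac12}+N^{\frac14}X^{\frac54}
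    =N^{\frac{1+\theta_0}2}+N^{\frac{1+5\theta_0}4}.
\]
Both exponents are less than $1$, so~\eqref{goal} holds when $\eta$ is small enough. \qed

\section{A mean value for large $\theta$}\label{sec_mean_large}

\begin{proposition}\label{mean_large}
Let $\theta_0>3$, and let $H$ and $\cS$ be as in Section~\ref{sec_large}. Uniformly for $P\in\cT_H$,
\[
    \int_I\Big|\sum_{p\in\cS}P\big(g_p(\theta)\big)\Big|^2d\theta\lesssim N^3+N^4\Big(\frac{N^3}X\Big)^{\frac14}.
\]
\end{proposition}

\begin{proof}
The left-hand side is at most
\begin{equation}\label{expanded}
    \sum_{p,q\in\cS}\ \sum_{1\le k,j\le H}\Big|\int_Ie(kg_p-jg_q)\,d\theta\Big|.
\end{equation}
For $q=(m,n)\in\cS$ the derivative $g_q'$ is increasing, and $g_q'\ge g_q\log n\ge\alpha(n-m)^\theta\log n\gtrsim X$.

\smallskip
\textit{Step 1. All but $O(1)$ values of $j$.}
Fix $p,q,k$ and put $h=kg_p'/g_q'$. The functions $(g_q')^2h'$ and $(g_q')^3h''$ have the form considered in Lemma~\ref{zeros}, with at most $4$ and $6$ terms. Hence $I$ splits into $O(1)$ intervals on each of which $h$ and $h'$ are monotone. On each of these, apply Lemmas~\ref{ratio} and~\ref{convex} with $\mu=(N/X)^{1/2}$. Call $j$ \emph{exceptional} if it is the integer $j_0$ for one of the intervals. There are $O(1)$ exceptional $j$ for each $(p,q,k)$, and
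\[
    \sum_{\substack{1\le j\le H\\ j\text{ not exceptional}}}\Big|\int_Ie(kg_p-jg_q)\,d\theta\Big|
    \lesssim\mu+\frac H{\mu X}\lesssim\Big(\frac NX\Big)^{\frac12}.
\]
Summing over the $\lesssim N^5$ triples $(p,q,k)$, we see that these terms contribute $\lesssim N^4(N^3/X)^{1/2}$ to~\eqref{expanded}. This is acceptable since $X>N^3$.

\smallskip
\textit{Step 2. The exceptional $j$.}
The exceptional terms with $p=q$ trivially contribute $\ll N^2H\lesssim N^3$. For $p\ne q$ we use repulsion. Let $z$ be an entry of $p$ that is not an entry of $q$, let $z_1$ be the other entry of $p$, and write $q=(z_2,z_3)$. With $E=kg_p-jg_q$ and $D=d/d\theta$, we have
\[
    D(D-\log z_1)(D-\log z_2)(D-\log z_3)E=\pm\alpha kz^\theta\log z\prod_{i=1}^3\log\frac z{z_i}.
\]
The left side is a combination of $E',\dots,E^{(4)}$ with coefficients $\lesssim1$. On the right, $z\ge\delta N$ and $|\log(z/z_i)|\ge|z-z_i|/N>0$. Hence, at every point of $I$,
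\[
    \max_{1\le\nu\le4}|E^{(\nu)}|>\lambda:=\delta^CkX\prod_{i=1}^3\frac{|z-z_i|}N.
\]
Cut $I$ at the zeros of $E''$ and of $E^{(\nu)}\pm\lambda$ for $1\le\nu\le4$. Each of these functions contains $z^\theta$ with a non-zero coefficient, so there are $O(1)$ cuts by Lemma~\ref{zeros}. On each piece $E'$ is monotone, and a single $|E^{(\nu)}|$ is at least $\lambda$ throughout. Using Lemma~\ref{corput} if $\lambda\ge1$, and the trivial bound otherwise, we get $\int_Ie(E)\,d\theta\ll\lambda^{-1/4}$.

The quadruple $(z,z_1,z_2,z_3)$ determines $(p,q)$. So these terms contribute
\[
    \lesssim\sum_{k\le H}(kX)^{-\frac14}\sum_{z\le N}\bigg(\sum_{\substack{z'\le N\\ z'\ne z}}\Big(\frac N{|z-z'|}\Big)^{\frac14}\bigg)^3
    \ll H^{\frac34}X^{-\frac14}N^4\lesssim N^4\Big(\frac{N^3}X\Big)^{\frac14}.\qedhere
\]
\end{proof}

\section{A mean value for small $\theta$}\label{sec_mean_small}

\begin{proposition}\label{mean_small}
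Let $0<\theta_0<\frac35$ and $H=\lceil X/\delta^2\rceil$. For $P\in\cT_H$ and $\rho\ge\delta^4X$ put
\begin{gather*}
    \cJ(\theta):=\big\{x\in[\delta N,N]:\ \delta/2\le\rho x^{-\theta}\le1-\delta/2\big\},\\
    U_{P,\rho}(\theta):=\max_J\Big|\sum_{n\in J}P\big((n^\theta-\rho)^{\frac1\theta}\big)\Big|,
\end{gather*}
where $J$ runs over the closed subintervals of $\cJ(\theta)$, including the empty one. Then, uniformly in $P$ and $\rho$,
\[
    \int_IU_{P,\rho}(\theta)\,d\theta\lesssim(NX)^{\frac12}+N^{\frac14}X^{\frac54}.
\]
\end{proposition}

\begin{proof}
We use the parameter $\tau:=1/\theta-1$. As $\theta$ runs over $I$, it runs over an interval $I'$ on which $\tau$ and $1/\tau$ are bounded in terms of $\theta_0$, and $|d\theta/d\tau|\le1$. Put $\omega:=\delta^{4/\theta_0}$ and
\[
    \cA:=\big\{(a,b)\in\Z^2:1\le b\le H,\ \omega\le a/b<1\big\},\qquad
    F_r(\tau):=\rho^{1+\tau}\big(1-r^{\frac1\tau}\big)^{-\tau}\quad(0<r<1).
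\]
Note that $\cA$ does not depend on $\theta$.

\smallskip
\textit{Step 1. The $B$-process.}
Fix $\theta$ and $J=[x_1,x_2]\subseteq\cJ(\theta)$. Let $y(x)=(x^\theta-\rho)^{1/\theta}$ and $w=1-\rho x^{-\theta}$. Then $x\,dw/dx=\theta(1-w)$, and
\[
    y=xw^{1+\tau},\qquad y'=w^\tau,\qquad y''=\frac{(1-\theta)w^{\tau-1}(1-w)}x.
\]
On $J$ both $w$ and $1-w$ are at least $\delta/2$. It follows that
\begin{equation}\label{y_bounds}
    \omega\le y'<1,\qquad y''\gtrsim N^{-1},\qquad y^{(\nu)}\lesssim N^{1-\nu}\quad(\nu=2,3,4).
\end{equation}
Thus, for $1\le b\le H$, Lemma~\ref{Bprocess} applies to $f=by$ with $\Lambda=\delta^Cb/N$ and $c\lesssim1$. Its error term, together with the terms at the endpoints of $J$, is $\lesssim(N/b)^{1/2}+1$. The sum of this over $b\le H$ is $\lesssim(NX)^{1/2}$.

At the stationary point $\xi=\xi_{a/b}$, where $y'(\xi)=a/b$, we have $w=(a/b)^{1/\tau}$ and $\xi=(\rho/(1-w))^{1+\tau}$. Therefore
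\[
    by(\xi)-a\xi=-a\xi(1-w)=-aF_{a/b}(\tau).
\]
Writing $c_b$ for the coefficients of $P$, we conclude that
\begin{equation}\label{dual}
    \sum_{n\in J}P(y(n))\lesssim(NX)^{\frac12}+\bigg|\sum_{\substack{(a,b)\in\cA\\ y'(x_1)<a/b<y'(x_2)}}
    y''(\xi_{a/b})^{-\frac12}\cdot\frac{c_b}{\sqrt b}\,e\big(-aF_{a/b}(\tau)\big)\bigg|.
\end{equation}

\smallskip
\textit{Step 2. Removing the weight and the endpoints.}
List the $M\le H^2$ elements of $\cA$ in non-decreasing order of $a/b$, and let $z_1,\dots,z_M$ be the corresponding numbers $c_bb^{-1/2}e(-aF_{a/b}(\tau))$. The sum in~\eqref{dual} runs over a block of consecutive indices, along which $\xi_{a/b}$ is non-decreasing. By~\eqref{y_bounds}, the size and the total variation of $(y'')^{-1/2}$ on $J$ are $\lesssim N^{1/2}$. Partial summation, followed by the standard completion of sums, bounds that sum by
\[
    \lesssim N^{\frac12}\max_{i_1\le i_2}\Big|\sum_{i=i_1}^{i_2}z_i\Big|
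    \le N^{\frac12}\int_0^1\min\Big(M,\frac1{\|\beta\|}\Big)\Big|\sum_{i=1}^Mz_ie(i\beta)\Big|\,d\beta.
\]
The right side does not involve $J$. The kernel has integral $O(\log N)$, and the factors $e(i\beta)$ do not depend on $\theta$. By the Cauchy--Schwarz inequality and $H\lesssim X$, the proposition will follow once we show that
\begin{equation}\label{dual_goal}
    \sum_{(a_1,b_1),(a_2,b_2)\in\cA}\frac1{\sqrt{b_1b_2}}\Big|\int_{I'}e\big(a_1F_{r_1}-a_2F_{r_2}\big)\,d\tau\Big|
    \lesssim H+N^{-\frac12}H^{\frac52},
\end{equation}
where $r_1=a_1/b_1$ and $r_2=a_2/b_2$.

\smallskip
\textit{Step 3. Monotonicity.}
From now on, primes denote derivatives with respect to $\tau$. We claim that, on $I'$,
\begin{equation}\label{monotone}
    F_r'\gtrsim N,\qquad F_r''>0,\qquad \frac{\partial}{\partial r}\frac{F_r''}{F_r'}\gtrsim1
    \qquad(\omega\le r<1).
\end{equation}
Write $r^{1/\tau}=e^{-u}$, so that $u>0$ and $u'=-u/\tau$. Put
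\[
    L(u):=\log\rho-\log(1-e^{-u})+\frac u{e^u-1},\qquad
    K(u):=\Big(\frac{u/2}{\sinh(u/2)}\Big)^2.
\]
Then $L\ge\log\rho$, which is large, while $K$ is decreasing and $0<K<1$. Also
\[
    \frac{dL}{du}=-\frac{K}u=-\frac{ue^{-u}}{(1-e^{-u})^2}\le-e^{-u}.
\]
Logarithmic differentiation gives
\[
    \frac{F_r'}{F_r}=L,\qquad \frac{F_r''}{F_r'}=L+\frac K{\tau L}.
\]
The first two claims follow, since $F_r\ge\rho^{1/\theta}\gtrsim N$. For fixed $\tau$,
\[
    \frac{\partial}{\partial u}\Big(L+\frac K{\tau L}\Big)
    =\Big(1-\frac K{\tau L^2}\Big)\frac{dL}{du}+\frac1{\tau L}\frac{dK}{du}\le-\frac{e^{-u}}2.
\]
As $\partial u/\partial r=-1/(\tau r)$, the derivative of $F_r''/F_r'$ in $r$ is at least $r^{1/\tau-1}/(2\tau)\gtrsim1$. This proves~\eqref{monotone}.

\smallskip
\textit{Step 4. Summation.}
Consider first the terms of~\eqref{dual_goal} with $r_1=r_2$. There are at most $b$ fractions in $(0,1)$ with reduced denominator $b$, and for each of them $b_1$ and $b_2$ are multiples of $b$. So these terms contribute
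\[
    \ll\sum_{b\le H}b\,\Big(\sum_{i\le H/b}(ib)^{-\frac12}\Big)^2\ll\sum_{b\le H}\frac Hb\lesssim H.
\]

Now let $r_1\ne r_2$, and put $\phi_1=a_1F_{r_1}$, $\phi_2=a_2F_{r_2}$ and $h=\phi_1'/\phi_2'$. By~\eqref{monotone} and $a_2\ge\omega b_2$, the function $\phi_2'$ is increasing, and
\[
    \phi_2'\ge T:=\delta^Cb_2N,\qquad
    |(\log h)'|=\Big|\frac{F_{r_1}''}{F_{r_1}'}-\frac{F_{r_2}''}{F_{r_2}'}\Big|\ge\gamma:=\delta^C|r_1-r_2|.
\]
In particular $h$ is monotone, and $\meas\{|h-1|\le\mu\}\ll\mu/\gamma$ for $0<\mu\le\frac12$. Lemma~\ref{ratio} with $j=1$ and $\mu=(\gamma/T)^{1/2}\le\frac12$ gives
\[
    \int_{I'}e(\phi_1-\phi_2)\,d\tau\ll(\gamma T)^{-\frac12}\lesssim N^{-\frac12}|r_1b_2-a_2|^{-\frac12}.
\]
For fixed $a_1,b_1,b_2$, the numbers $r_1b_2-a_2$ are spaced $1$ apart, and the non-zero ones have modulus at least $1/b_1\ge1/H$. Hence the sum of $|r_1b_2-a_2|^{-1/2}$ over $1\le a_2\le H$ with $a_2\ne r_1b_2$ is $O(H^{1/2})$. The terms with $r_1\ne r_2$ therefore contribute
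\[
    \lesssim N^{-\frac12}H^{\frac12}\sum_{b_1,b_2\le H}\frac{b_1}{\sqrt{b_1b_2}}\ll N^{-\frac12}H^{\frac52}.
\]
This proves~\eqref{dual_goal}, and with it the proposition and Theorem~\ref{main}.
\end{proof}

\end{document}
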